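\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\inv}{^{-1}}

\numberwithin{equation}{section}
\title{The irregularity of canonical covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We construct surfaces with irregularity $6$, $10$ and $14$ whose canonical map has degree $2$
onto a surface of general type. We prove that $14$ is the largest possible genus of an
irrational pencil on a surface whose canonical map has degree $d\ge 2$ onto a surface of general
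type. We also answer the question of Ciliberto, Pardini and Tovena whether the canonical image
of such a surface can be irregular: its irregularity is at most $2$, both values $1$ and $2$
occur in infinite series, and we describe all the covers for which it equals $2$.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a surface of general type whose canonical map is generically finite of degree
$d\ge 2$, and let $S$ be a smooth model of the image. By \cite{Be}, Theorem 3.1, as soon as
$p_g(S)\neq 0$ one has $p_g(S)=p_g(X)$ and the canonical map of $S$ is birational. Following
\cite{CPT1}, the map $X\to S$ is then called a {\em good canonical cover} of degree $d$.

The known examples have small irregularity. The infinite series of Beauville (see \cite{MP1})
has $q(X)=2$. Ciliberto, Pardini and Tovena found further series with $q(X)=2,3$ in
\cite{CPT1} and with $q(X)=0$ in \cite{CPT2}, and other regular series are due to Bin
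\cite{Bi}. The largest value that we know of in the literature is $q(X)=4$, attained by the
Schoen surfaces (\cite{CMR}; see also \cite{RS}). In all these examples $S$ is regular, and
Remark 3.1 of \cite{CPT2} asks whether $q(S)>0$ is possible at all. We refer to \cite{MP2} for
a survey.

In this paper we prove the following.
\begin{enumerate}
\item There are good canonical covers of degree $2$ with
$$(q(X),\,p_g(X),\,K_X^2)=(6,13,64),\quad (10,29,160),\quad (14,45,256)$$
(Theorem \ref{examples}). They attain equality in the inequality $p_g(X)\ge 4q(X)-11$, which
holds for every good canonical cover (Corollary \ref{pgq}).
\item For every good canonical cover, an irrational pencil on $X$ has genus at most $14$
(Theorem \ref{pencil}). In particular $q(X)\le 14$ when the Albanese image of $X$ is a curve.
The third surface in (1) shows that both bounds are sharp.
\item If $q(S)>0$, then $q(X)=q(S)\le 2$, and if $q(S)=2$ then $X$ is a bidouble cover of an
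abelian surface, of an explicit kind (Theorem \ref{base}). There are infinite series with
$q(S)=1$ and with $q(S)=2$ (Examples 2 and 3 of \S 3).
\end{enumerate}
We do not prove an absolute bound for $q(X)$ when the Albanese image of $X$ is a surface.

The surfaces in (1) satisfy $K_X^2=6p_g-14$. Covers with these invariants were studied by
Mendes Lopes and Pardini \cite{MP1}, who showed that for $q(X)\ge 2$ and $K_X$ ample almost all
of them belong to Beauville's series. Our examples follow the pattern of their exceptions:
$X$ comes from a genus $3$ fibration by a base change of degree $2$. The difficulty is to find
fibrations for which the base change has many branch points and yet creates no new $2$-forms.
We obtain them by gluing three Hesse pencils along their $3$-torsion and using the fact that a
general principally polarized abelian threefold is a Jacobian only after a quadratic twist.
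Gluing three elliptic curves along their $2$-torsion, and computing the resulting twist, is
an idea of Howe, Lepr\'evost and Poonen \cite{HLP}. The proof of (2) compares an upper bound for
$h^0(2K_S)$, given by the signature theorem, with a lower bound obtained from the
Harder--Narasimhan filtration in the manner of Xiao \cite{Xi} and Konno \cite{Kon}.
\bigskip

\paragraph{\bf Notation:} We work over $\C$. Maps are rational maps, and a {\em fibration} is a
morphism with connected fibres onto a smooth projective curve. An {\em irrational pencil of
genus $b$} is a fibration onto a curve of genus $b>0$. The symbols $K$, $p_g$, $q$ and
$\chi=1-q+p_g$ have their usual meaning; the invariants of a surface of general type are
those of its minimal model. For a good canonical cover we write $p_g:=p_g(X)=p_g(S)$.
We denote linear equivalence by $\equiv$ and the external tensor product by $\boxtimes$.

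\section{Good canonical covers and Hodge bundles}
In this section we collect the inequalities and the facts on fibrations that we use.

Let $X\to S$ be a good canonical cover of degree $d$. The Castelnuovo inequality (\cite{Be},
\S 5) and the Bogomolov--Miyaoka--Yau inequality give
\begin{equation}\label{classical}
3p_g-7\le K_S^2,\qquad dK_S^2\le K_X^2\le 9\chi(X).
\end{equation}
Hence $d\ge 3$ implies $q(X)\le 3$. If $d=2$, we denote by $\si$ the covering involution.
It is biregular on the minimal model of $X$ and acts trivially on $H^0(K_X)$.

\begin{prop}\label{signature}
A good canonical cover of degree $2$ satisfies $K_S^2\le 4\chi(X)$. If equality holds, then
$K_X^2=8\chi(X)$.
\end{prop}
\begin{proof}
Assume that $X$ is minimal and let $R$ be the divisorial part of the fixed locus of $\si$.
The real parts of the holomorphic $2$-forms and an invariant ample class span a maximal
positive definite subspace $H^+\subset H^2(X,\mathbb R)$, on which $\si$ is trivial. Let $H^-$ be
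its orthogonal complement. The signature theorem for involutions (\cite{AS}, \S 6) gives
$$R^2=\operatorname{tr}(\si|H^+)-\operatorname{tr}(\si|H^-)\ge \dim H^+-\dim H^-=K_X^2-8\chi(X).$$
Invariant $2$-forms vanish on $R$, so $R$ is contained in a canonical divisor. Canonical
divisors are $1$-connected, hence $(K_X-R)R\ge 0$.

The surface $X/\si$ has only nodes and its canonical class pulls back to $K_X-R$. Therefore the
positive part $P$ of the Zariski decomposition of $K_X-R$ satisfies $P^2=2K_S^2$. Since $P$ and
$K_X$ are nef, we obtain
$$2K_S^2=P^2\le PK_X\le (K_X-R)K_X\le K_X^2-R^2\le 8\chi(X).$$
If equality holds, then $PR=0$ and $R^2=K_XR\ge 0$. By the index theorem $R=0$, and thus
$K_X^2=8\chi(X)$.
\end{proof}

\begin{cor}\label{pgq}
Every good canonical cover satisfies $p_g\ge 4q(X)-11$. If equality holds, then $d=2$ and
$K_X^2=2K_S^2=6p_g-14$.
\end{cor}
\begin{proof}
If $d\ge 3$ the inequality is strict, since $q(X)\le 3$ and $p_g\ge 4$. If $d=2$, we have
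$3p_g-7\le K_S^2\le 4(1+p_g-q(X))$ and we apply Proposition \ref{signature}.
\end{proof}

Let $B$ be a smooth projective curve and let $\mathbb V$ be the variation of rational Hodge
structure given by the first cohomology of a family of abelian varieties over a dense open
subset of $B$. The {\em Hodge bundle} $\HH(\mathbb V)$ is the bundle on $B$ of invariant
$1$-forms on the N\'eron model, that is, the upper canonical extension of $\mathbb V^{1,0}$.
We need the following standard facts (see \cite{Fu}, \cite{Pe}, and \cite{Kol}, Theorem 2.6).
\begin{itemize}
\item[(H1)] $\HH(\mathbb V)$ depends only on the isogeny class of the family, and it is additive
in $\mathbb V$. For semistable families it commutes with base change.
\item[(H2)] If $h\colon X\to B$ is a surjective morphism from a smooth projective surface, then
$h_*\omega_{X/B}=\HH(R^1h_*\Q)$.
\item[(H3)] $\HH(\mathbb V)$ is nef. It has degree $0$ if and only if the family is isotrivial
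and all its local monodromies are trivial.
\end{itemize}
Notice also that if the canonical map of $S$ is birational, then the general fibre of any
fibration on a model of $S$ is a non hyperelliptic curve of genus $\ge 3$.

\section{Construction of the irregular good canonical covers}
We begin with the covers of large irregularity. Suppose that $X$ is obtained from a fibration
$S\to\pp^1$ by a base change $B\to\pp^1$ of degree $2$. The anti-invariant $2$-forms on $X$ are
computed by the Hodge bundle of the corresponding quadratic twist of the Jacobian of the
generic fibre. So we start from a family of abelian threefolds with a very small Hodge bundle,
and we recover $S$ and $B$ from it.

Let $\chi_{18}$ be the product of the $36$ even theta constants in genus $3$. It is a Siegel
modular form of weight $18$. If $J$ is a principally polarized abelian threefold over a function
field $k$, then evaluating $\chi_{18}$ on $J$ and on a nonzero invariant $3$-form gives an element
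$\chi_{18}(J)\in k$, well defined up to nonzero squares.

\begin{thm}[Igusa, Klein, Serre]\label{twist}
Let $J$ be a principally polarized abelian threefold over $k=\C(t)$ with $\chi_{18}(J)\ne 0$.
Then there is a smooth plane quartic over $k$ whose Jacobian is the quadratic twist of $J$ by
$\chi_{18}(J)$.
\end{thm}

Indeed, over $\bar k$ the threefold $J$ is a non hyperelliptic Jacobian by \cite{Ig}. By
\cite{Se}, its twist by some $\delta\in k^*$ is the Jacobian of a quartic defined over $k$.
Twisting multiplies $\chi_{18}$ by $\delta^{27}$, and by Klein's formula $\chi_{18}$ of the
Jacobian of a quartic is a constant times the square of the discriminant. See \cite{LRZ}.

We apply this to threefolds built from the Hesse pencil
$$E_t\colon\ x^3+y^3+z^3=3txyz,\qquad t\in U:=\C\setminus\{t^3=1\}.$$
Its total space is a semistable rational elliptic surface, with Hodge bundle $\OO_{\pp^1}(1)$.

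\begin{lem}\label{glue}
There is a family $J\to U^3$ of principally polarized abelian threefolds, isogenous to
$E_{t_1}\times E_{t_2}\times E_{t_3}$, with the following property. The rational function
$\chi_{18}(J)$ on $(\pp^1)^3$ is not zero, and the reduced divisor $\Delta$ along which it has
odd order has degree at least $10$ in each variable.
\end{lem}
\begin{proof}
Take $o=(0:1:-1)$ as the origin of $E_t$. Multiplication by $-1$ exchanges $y$ and $z$, so the
points of order $2$ are the points $(a:1:1)$ with
\begin{equation}\label{twotorsion}
a^3-3ta+2=0.
\end{equation}
Let $\zeta$ be a primitive cube root of $1$. The linear maps $\alpha(x,y,z)=(y,z,x)$ and
$\beta(x,y,z)=(x,\zeta y,\zeta^2z)$ commute up to a scalar, and they act on $E_t$ as the
translations by a basis of the $3$-torsion. The operators
$$\alpha\otimes\alpha\otimes\alpha,\qquad \beta\otimes\beta\inv\otimes 1,\qquad
1\otimes\beta\otimes\beta\inv$$
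commute and have order $3$. Hence they linearize the line bundle $\OO(1,1,1)$ on
$E_{t_1}\times E_{t_2}\times E_{t_3}$ for a group $G\cong\Z_3^3$ of translations. They fix the
section
$$\vartheta=x_1x_2x_3+y_1y_2y_3+z_1z_2z_3 .$$
Set $J:=(E_{t_1}\times E_{t_2}\times E_{t_3})/G$. The divisor of $\vartheta$ descends to a
symmetric divisor $\Theta\subset J$. It is a principal polarization, because
$\chi(\OO(1,1,1))=27=|G|$.

The quotient map is \'etale and bijective on $2$-torsion points. At a $2$-torsion point of the
product, the value of $\vartheta$ is
\begin{itemize}
\item $0$ at the $28$ points with one or three components equal to $o$;
\item $2$ at the $9$ points with exactly two components equal to $o$;
\item $a_1a_2a_3+2$ at the remaining $27$ points, where $a_i$ is a root of \eqref{twotorsion}
for $t=t_i$.
\end{itemize}
The product $\Phi:=\prod(a_1a_2a_3+2)$ over these $27$ points is a symmetric polynomial in
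$t_1,t_2,t_3$. Taking first the product over $a_1$, we find
$$\Phi=\prod_c\,(8-2c^3-6c^2t_1),$$
where $c$ runs through the nine products $a_2a_3$. So $\Phi$ has degree $9$ in $t_1$, with
nonzero constant leading coefficient, and its roots are $(4-c^3)/3c^2$. These are distinct for
$t_2=0$ and $t_3$ large. Indeed, in that case $a_2^3=-2$ and $a_3$ is asymptotic to
$\pm\sqrt{3t_3}$ or to $2/(3t_3)$, so the roots are asymptotic to the six numbers
$\mp a_2\sqrt{3t_3}/3$ and the three numbers $3t_3^2/a_2^2$. It follows that $\Phi$ has no
multiple factors and, by symmetry, that each of its factors involves all three variables.

A symmetric theta divisor on a threefold has odd multiplicity at exactly $28$ of the
$2$-torsion points, and this parity is constant in families. Since $\Phi\ne0$, these are the
first $28$ points of our list. The values of $\vartheta$ at the other $36$ points are therefore
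the even theta constants, up to local units. Thus $\chi_{18}(J)$ and $\Phi$ have the same
divisor on $U^3$, and $\Delta$ has degree at least $9$ in each variable. This degree is even,
because $\Delta$ is congruent modulo $2$ to a principal divisor.
\end{proof}

\noindent{\bf Example 1:} Fix $j\in\{1,2,3\}$. Let $\varphi\colon\pp^1\to(\pp^1)^3$ be a
morphism whose first $j$ components are general automorphisms of $\pp^1$ and whose other
components are general constants. Let $\pi\colon B\to\pp^1$ be the double cover given by the
square root of $\chi_{18}(\varphi^*J)$, and let $F$ be the quartic over $\C(t)$ associated to
$\varphi^*J$ by Theorem \ref{twist}. We take $S\to\pp^1$ to be a smooth projective model of $F$
and $f\colon X\to B$ to be a smooth projective model of its base change to $\C(B)$.

\begin{thm}\label{examples}
The map $X\to S$ of Example 1 is a good canonical cover of degree $2$. The curve $B$ has genus
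$5j-1$, and
$$q(X)=4j+2;\quad q(S)=0;\quad p_g=16j-3;\quad K_X^2=2K_S^2=96j-32.$$
The Albanese image of $X$ is a surface for $j=1,2$ and the curve $B$ for $j=3$.
\end{thm}
\begin{proof}
Let $b$ be the genus of $B$. By Kleiman's transversality theorem, $\varphi$ is transversal to the
support of the divisor of $\chi_{18}(J)$. By Lemma \ref{glue}, $\pi$ has at least $10j$ branch
points, so $b\ge 5j-1$.

Set $\HH:=\OO_{\pp^1}(1)^{j}\oplus\OO_{\pp^1}^{3-j}$. Over $\C(B)$ the Jacobian of $F$ is
isomorphic to $\varphi^*J$, hence $f_*\omega_{X/B}=\pi^*\HH$ by (H1) and (H2). Because of the
twist, the covering involution $\si$ acts on this bundle as minus the natural linearization.
The invariant and anti-invariant parts of $\pi_*\omega_B$ are $\OO(-2)$ and $\OO(b-1)$.
Therefore
$$\pi_*f_*\omega_X=\HH(b-1)\oplus\HH(-2),$$
where the first summand is $\si$-invariant and the second is anti-invariant. The first summand
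is the direct image of $\omega_S$, and the second has no sections. So
$$p_g(X)=p_g(S)=3b+j;\qquad q(S)=0;\qquad q(X)=b+h^1(\HH(-2))=b+3-j.$$
The bundle $\HH(b-1)$ is very ample and the general fibre of $S\to\pp^1$ is not hyperelliptic.
Hence the canonical map of $S$ is birational, and $X\to S$ is a good canonical cover.

Corollary \ref{pgq} now reads $3b+j\ge 4(b+3-j)-11$, that is, $b\le 5j-1$. So $b=5j-1$ and
equality holds in the corollary, which gives $K_X^2$ and $K_S^2$. Finally, $q(X)=b$ for $j=3$,
while $q(X)>b$ for $j=1,2$. In the latter case the Albanese map does not contract the fibres of
$f$, and so its image is a surface.
\end{proof}

Next we construct good canonical covers of irregular surfaces.
\smallskip

\noindent{\bf Example 2:} This is a twisted form of Beauville's construction. Let $(A,\Theta)$
be the Jacobian of a curve of genus $2$, and let $W=A/\pm1\subset\pp^3$ be its Kummer quartic.
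Let $E'\to E$ be an \'etale double cover of elliptic curves, with involution $\tau$. The
threefold $V:=(A\times E')/(-1,\tau)$ is smooth, it has trivial canonical bundle, and it is a
double cover of $W\times E$.

Take a line bundle $N$ of degree $n\ge3$ on $E$ and a general $\Si\in|\OO_W(1)\boxtimes N|$, and
let $X\subset V$ be the preimage of $\Si$. By Bertini's theorem $X$ is smooth and $\Si$ has only
nodes. By adjunction $K_\Si$ is very ample. All sections of $2\Theta$ are even, so
$H^0(V,\OO_V(X))=H^0(\OO_W(1))\otimes H^0(N)$. Moreover $h^1(\OO_V)=h^1(\OO_{W\times E})=1$.
Let $S$ be the minimal resolution of $\Si$. The adjunction sequences of $X\subset V$ and
$\Si\subset W\times E$, together with Kodaira vanishing, give
$$p_g(X)=p_g(S)=4n;\qquad q(X)=q(S)=1;\qquad K_S^2=12n.$$
Thus $X\to S$ is a good canonical cover.
\smallskip

The last two examples are fibre products.

\begin{lem}\label{product}
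Let $T$ be an abelian or K3 surface. For $i=1,2$ let $T_i\to T$ be a double cover given by a
relation $2L_i\equiv D_i$, with $D_i$ smooth and $p_g(T_i)=1$. Let $D_0$ be the common part of
$D_1$ and $D_2$, and assume that $L:=L_1+L_2-D_0$ is nef and defines a birational map. Let $X$ be
a smooth model of $T_1\times_TT_2$ and let $S$ be a smooth model of its quotient by the product
of the two covering involutions. Then $X\to S$ is a good canonical cover, and
$$p_g=h^0(L)+1;\quad K_S^2=2L^2;\quad q(S)=q(T);\quad q(X)=q(T_1)+q(T_2)-q(T).$$
\end{lem}
\begin{proof}
The surface $S$ is birational to the double cover of $T$ given by $2L\equiv D_1+D_2-2D_0$. The
branch curve is a union of two smooth curves, so this cover has canonical singularities. Hence
$K_S^2=2L^2$, $q(S)=q(T)$ and $H^0(K_S)=H^0(K_T)\oplus H^0(L)$. The ratios of sections of $L$
generate $\C(T)$, and the ratio of a section of $K_T$ to a section of $L$ generates $\C(S)$ over
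$\C(T)$. So the canonical map of $S$ is birational. Decomposing the holomorphic forms on $X$
under $\Z_2^2$, we get $p_g(X)-p_g(S)=\sum_i(p_g(T_i)-p_g(T))=0$, and the analogous formula
for $q$.
\end{proof}

\noindent{\bf Example 3:} Let $T=E_1\times E_2$ be a product of elliptic curves. On $E_i$ choose
a line bundle $M_i$ of degree $m_i\ge3$ and a line bundle $\epsilon_i$ of order $2$. Set
$L_1:=M_1\boxtimes\epsilon_2$ and $L_2:=\epsilon_1\boxtimes M_2$, and take general
$D_i\in|2L_i|$. The bundles $L_i$ have no cohomology, so $p_g(T_i)=1$ and $q(T_i)=2$. The bundle
$L=L_1+L_2$ is very ample. Lemma \ref{product} gives good canonical covers with
$$p_g=m_1m_2+1;\qquad q(X)=q(S)=2;\qquad K_S^2=4m_1m_2.$$
Here $X$ is a quotient of a product of curves. Quotients of this kind appear in the study of
automorphisms acting trivially on cohomology (see \cite{CLZ}).
\smallskip

\noindent{\bf Example 4:} For every $k\ge 2$, Roulleau and Sarti (\cite{RS}, Theorems 1 and 7)
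construct a K3 surface $T$ with two sets $D_1$, $D_2$ of $16$ disjoint smooth rational curves,
having $15$ curves in common, such that $L$ is nef, defines a birational map, and has $L^2=2k$.
Both $T_i$ are birational to abelian surfaces. The surfaces $X$ are studied in \cite{RS}. We
only record that, by Lemma \ref{product}, they form an infinite series of good canonical covers
with
$$p_g=k+3;\qquad q(X)=4;\qquad q(S)=0;\qquad K_S^2=4k.$$

\section{The irregularity of the canonical image}
In this section we show that Examples 2 and 3 realize all the possible pairs $(q(X),q(S))$ with
$q(S)>0$. We use two known results.

\begin{thm}[\cite{Pa}, \cite{BPS}, \cite{LZ}]\label{severi}
A minimal surface $S$ of general type whose Albanese image is a surface satisfies
$K_S^2\ge4\chi(S)$. If equality holds, then $q(S)=2$ and the canonical model of $S$ is a flat
double cover of the Albanese surface, branched on an ample divisor.
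\end{thm}

\begin{thm}[\cite{CJ}]\label{chenjiang}
Let $a\colon X\to A$ be a generically finite morphism from a smooth projective variety to an
abelian variety. Then $a_*\omega_X$ is a direct sum of sheaves $p^*\mathcal F\otimes Q$, where
$p\colon A\to A'$ is a quotient with connected fibres, $\mathcal F$ is an M-regular sheaf on $A'$
and $Q$ is a torsion line bundle.
\end{thm}

The only property of M-regular sheaves that we need is that their nonzero direct summands have
nonzero sections, even after twisting by a torsion line bundle.

\begin{thm}\label{base}
Let $X\to S$ be a good canonical cover of degree $d$ with $q(S)>0$. Then
$$q(X)=q(S)\le2.$$
If $q(S)=2$, then $d=2$ and $K_S^2=4\chi(S)$. In this case the Albanese surface $A$ of $S$ has two
distinct elliptic fibrations $p_1,p_2$ and two double covers $T_i\to A$, branched on fibres of
$p_i$ and with $p_g(T_i)=1$, such that $X$ is birational to $T_1\times_AT_2$ and $\si$ is the
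product of the two covering involutions.
\end{thm}
\begin{proof}
We may assume that $X\to S$ is a morphism.

Suppose first that the Albanese image of $S$ is a curve $B$. Let $f\colon S\to B$ be the
Albanese fibration and $h\colon X\to B$ the composite map. Write
$R^1h_*\Q=R^1f_*\Q\oplus\mathbb V$ over a dense open subset of $B$. By the Hurwitz formula
$\mathbb V\neq0$. Since $p_g(X)=p_g(S)$, the bundle $\omega_B\otimes\HH(\mathbb V)$ has no
sections. By Riemann--Roch and (H3), $B$ is elliptic and $\deg\HH(\mathbb V)=0$.

We claim that $h$ has connected fibres. If not, the local system $\mathbb U:=h_*\Q/\Q$ is not
zero, and $R^1f_*\Q\otimes\mathbb U$ is a direct summand of $\mathbb V$. By (H3) this summand is
isotrivial and has trivial local monodromies. So $f$ is isotrivial, and each of its local
monodromies is an automorphism of the general fibre that acts on $H^1$ as a scalar. The fibre
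is not hyperelliptic, hence these automorphisms are trivial. By (H3) again,
$\chi(S)=\deg f_*\omega_{S/B}=0$, which is absurd. This proves the claim. Therefore
$\chi(X)=\deg h_*\omega_{X/B}=\chi(S)$, and $q(X)=q(S)=1$.

Suppose now that the Albanese image of $S$ is a surface. We have $\chi(X)\le\chi(S)$, so
\eqref{classical} and Theorem \ref{severi} give $d=2$. By Proposition \ref{signature},
$$4\chi(S)\le K_S^2\le4\chi(X)\le4\chi(S).$$
Hence $q(X)=q(S)=2$, and the canonical model of $S$ is a double cover of $A$ given by a relation
$2L\equiv D$, with $L$ ample. Let $a\colon X\to A$ be the composite map. Then
$$a_*\omega_X=\OO_A\oplus L\oplus\mathcal G,$$
where the anti-invariant part $\mathcal G$ is torsion free of rank $2$ and has no sections. The
class $2c_1(a_*\omega_X)$ is represented by the push-forward of the ramification divisor of $a$,
which contains $2D$. Thus $2(c_1(\mathcal G)-L)$ is effective, and $c_1(\mathcal G)$ is ample.

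By Theorem \ref{chenjiang} and the Krull--Schmidt theorem, every indecomposable summand of
$\mathcal G$ is a summand of some $p^*\mathcal F\otimes Q$. Since $H^0(\mathcal G)=0$, we have
$\dim A'\le1$. Such a summand is locally free and has degree $0$ on the curves contracted by $p$.
As $c_1(\mathcal G)$ is ample, it follows that $\mathcal G=L_1\oplus L_2$, where $L_i$ is a line
bundle of degree $0$ on the fibres of an elliptic fibration $p_i$, and $p_1\neq p_2$.

Dualizing, we get $a_*\OO_X=\OO_A\oplus L\inv\oplus L_1\inv\oplus L_2\inv$. Multiplication maps
$L_i^{-2}$ to the invariant part $\OO_A\oplus L\inv$. Its component in $L\inv$ vanishes, because
$2L_i-L$ has negative degree on the fibres of $p_i$. So $\OO_A\oplus L_i\inv$ is a subalgebra and
defines a double cover $T_i\to A$. The field $\C(X)$ is the compositum of $\C(T_1)$ and
$\C(T_2)$, and $\si$ is nontrivial on both. Each $T_i$ is normal, being a quotient of the normal
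surface $\operatorname{Spec}a_*\OO_X$. Its branch divisor belongs to $|2L_i|$, hence it is a sum
of distinct fibres of $p_i$. Finally, $p_g(T_i)=1+h^0(L_i)=1$.
\end{proof}

\section{Irrational pencils}
In this section we prove that the surfaces of Example 1 with $j=3$ are extremal.

\begin{thm}\label{pencil}
Let $X\to S$ be a good canonical cover and let $f\colon X\to B$ be an irrational pencil of genus
$b$. Then $b\le14$. If $b=14$, then the fibres of $f$ have genus $3$ and
$$q(X)=14;\qquad p_g=45;\qquad K_X^2=256.$$
\end{thm}

For the rest of the section we assume, as we may, that $X$ is minimal and $b\ge4$. Then $d=2$ by
\eqref{classical} and $q(S)=0$ by Theorem \ref{base}. So $\si$ acts as $-1$ on
$H^0(\Omega^1_X)$. It follows that $\si$ preserves $f$ and induces a hyperelliptic involution of
$B$, with quotient map $\pi\colon B\to\pp^1$. A smooth model of $S$ is fibred over $\pp^1$, with
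the same general fibre $F$ as $f$. In particular $F$ is not hyperelliptic. We denote its genus by
$g\ge3$. Superscripts $\pm$ denote the eigensheaves of $\si$.

\begin{lem}\label{summand}
Let $\mathcal W$ be a $\si$-equivariant direct summand of $f_*\omega_X$, of rank $r$. Then
$$(\pi_*\mathcal W)^+=\bigoplus_{i=1}^r\OO_{\pp^1}(b-d_i),\qquad\text{with}\quad d_i\ge0
\quad\text{and}\quad \sum_{i=1}^r d_i\le2r.$$
\end{lem}
\begin{proof}
The bundle $(\pi_*\mathcal W)^-$ has no sections, because $\si$ acts trivially on $H^0(K_X)$.
Multiplication by $(\pi_*\OO_B)^-=\OO(-b-1)$ embeds $(\pi_*\mathcal W)^+(-b-1)$ in it. Hence
$d_i\ge0$. We also get $\chi((\pi_*\mathcal W)^-)\le0$. Since $\mathcal W\otimes\omega_B\inv$ is
nef,
$$r(b+1)-\sum d_i=\chi((\pi_*\mathcal W)^+)\ge\chi(\mathcal W)\ge r(b-1).\qedhere$$
\end{proof}

We apply the lemma to $f_*\omega_X$ itself. The direct image of $\omega_S$ on $\pp^1$ is
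$$\mathcal A:=(\pi_*f_*\omega_X)^+=\bigoplus_{i=1}^g\OO_{\pp^1}(b-d_i),\qquad
\delta:=\sum_{i=1}^g d_i\le2g.$$
Since $q(S)=0$, we have $H^1(\mathcal A)=0$. Thus $0\le d_i\le b+1$ and
\begin{equation}\label{pgformula}
p_g=g(b+1)-\delta.
\end{equation}
The summands of $\mathcal A$ determine a basis $e_1,\dots,e_g$ of $H^0(K_F)$. For $0\le s\le b$,
let $V_s$ be the span of the $e_i$ with $d_i\le s$, and set $k_s:=\dim V_s$. Then
\begin{equation}\label{layers}
\sum_{s=0}^bk_s=p_g,\qquad \sum_{s=0}^b(g-k_s)=\delta.
\end{equation}

\begin{lem}\label{degreetwo}
For $s\ge2$, the map of $F$ defined by $V_s$ does not have degree $2$ onto its image.
\end{lem}
\begin{proof}
Suppose that it does. Then it defines an involution of the generic fibre of $S\to\pp^1$, and
hence an involution $\tau$ of $X$ over $B$ that commutes with $\si$. The subbundle
$\bigoplus_{d_i\le s}\OO(b-d_i)$ is a term of the Harder--Narasimhan filtration of $\mathcal A$,
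so $\tau$ preserves it. The ratios of elements of $V_s$ are $\tau$-invariant, so $\tau$ acts on
this subbundle as a scalar $\epsilon=\pm1$.

Let $\mathcal W\subset f_*\omega_X$ be the eigensheaf on which $\tau$ acts as $-\epsilon$. It is
not zero, since $F$ is not hyperelliptic. All the summands of $(\pi_*\mathcal W)^+$ have degree
less than $b-s\le b-2$. This contradicts Lemma \ref{summand}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pencil}]
Write $q:=q(X)\ge b$. By Proposition \ref{signature},
\begin{equation}\label{upper}
h^0(2K_S)=K_S^2+1+p_g\le5p_g+5-4q.
\end{equation}
Let $\mathcal M$ be a set of monomials $e_ie_j$ that are linearly independent in $H^0(2K_F)$.
Multiplication embeds the direct sum of the corresponding bundles $\OO(2b-d_i-d_j)$ in the direct
image of $\omega_S^{\otimes2}$. Hence
\begin{equation}\label{lower}
h^0(2K_S)\ge\sum_{e_ie_j\in\mathcal M}(2b+1-d_i-d_j).
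\end{equation}

\noindent{\em The case $g\le7$.} By Noether's theorem we can take for $\mathcal M$ a basis of
$H^0(2K_F)$. Each $e_i$ occurs in $\mathcal M$ with total exponent at most $g+1$, so the right
hand side of \eqref{lower} is at least $(3g-3)(2b+1)-(g+1)\delta$. Comparing with \eqref{upper}
and using \eqref{pgformula}, we obtain
\begin{equation}\label{small}
(g-2)b+4(q-b)\le2g+8+(g-4)\delta.
\end{equation}
For $g=4,5,6,7$ this gives $b\le 8,9,11,12$ respectively, since $\delta\le2g$. For $g=3$ it reads
$$b+4(q-b)+\delta\le14.$$
So $b\le14$. If $b=14$, then $q=14$ and $\delta=0$, hence $p_g=45$, and $K_X^2=256$ by
Corollary \ref{pgq}.
\smallskip

\noindent{\em The case $g\ge8$.} We show that $b\le13$. Let $V_s^2\subset H^0(2K_F)$ be the span
of the products of elements of $V_s$, let $m_s$ be its dimension, and set $m_{-1}:=0$. Choose
$\mathcal M$ by successively extending monomial bases of
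$V_0^2\subset V_1^2\subset\dots\subset V_b^2$. Then \eqref{lower} gives
\begin{equation}\label{abel}
h^0(2K_S)\ge\sum_{s=0}^b(m_s-m_{s-1})(2b-2s+1)\ge2\sum_{s=0}^bm_s-(3g-3).
\end{equation}
We always have $m_s\ge2k_s-1$. If $V_s$ defines a birational map, then the image of $F$ in
$\pp^{k_s-1}$ has degree at least $2k_s-2$ by Clifford's theorem. By the general position theorem,
its general hyperplane section imposes at least $2k_s-3$ conditions on quadrics, and so
$m_s\ge3k_s-3$.

The values of $s$ for which $V_s$ does not define a birational map form an initial segment
$0\le s<N$. From \eqref{layers} and \eqref{abel} we get
$$h^0(2K_S)\ge6p_g-6(b+1)-2\sum_{s<N}(k_s-2)-(3g-3).$$
Together with \eqref{upper}, \eqref{pgformula} and $\delta\le 2g$, this yields
\begin{equation}\label{large}
(g-2)b\le4g+8+2\sum_{s<N}(k_s-2).
\end{equation}
If $N\le2$, the right hand side is at most $8g$, and $b\le10$.

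If $N\ge3$, then by Lemma \ref{degreetwo} the map defined by $V_{N-1}$ is constant or has degree
at least $3$. Hence $3(k_{N-1}-1)\le2g-2$, and so
$$k_s\le\kappa:=\left\lfloor\frac{2g+1}{3}\right\rfloor\qquad\text{for all } s<N.$$
By \eqref{layers} we have $N(g-\kappa)\le2g$. Thus $N\le6g/(g-1)<7$, and \eqref{large} becomes
$$(g-2)b\le4g+8+12(\kappa-2).$$
For $g=8$ this says $6b\le76$. For $g\ge9$ the right hand side is at most $12g-12<14(g-2)$. In
both cases $b\le13$.
\end{proof}

\begin{rem}
When $S$ is regular and the Albanese image of $X$ is a surface, the only bound on $q(X)$ proved
here is that of Corollary \ref{pgq}. It would be interesting to know whether $q(X)\le14$ for
every good canonical cover, and whether an infinite series can have irregularity larger than
that of Example 4.
\end{rem}

\end{document}
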